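\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newenvironment{prf}{\noindent{\bf Proof.}}{\hfill $\diamond$\medskip}

\def\F{\mathbb{F}}
\def\Fb{\overline{\mathbb{F}}}
\def\Z{\mathbb{Z}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Lie{\mathrm{Lie}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\PSp{\mathrm{PSp}}
\def\PO{\mathrm{P}\Omega}
\def\PGaL{\mathrm{P}\Gamma\mathrm{L}}
\def\HS{\mathrm{HS}}
\def\McL{\mathrm{McL}}
\def\Co{\mathrm{Co}}
\def\Fi{\mathrm{Fi}}
\def\Th{\mathrm{Th}}

\begin{document}

\title[Maximal embeddings in a prescribed characteristic]{On maximal embeddings of
finite quasisimple groups in a prescribed characteristic}
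\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S$ be a finite simple group, let $p$ be any prime, and let $n$ be the least
degree of a non-trivial projective representation of~$S$ in characteristic~$p$.
Such a representation places a covering group~$G$ of~$S$ in a classical
group~$X$. For $n \geq 13$, that is, beyond the tables of Bray, Holt and
Roney-Dougal, we give necessary and sufficient conditions for $N_X(G)$ to be
maximal in~$X$. The exceptions consist of six series and nine further groups.
\end{abstract}

\maketitle

\section{Introduction}

By Aschbacher's theorem \cite{Asch}, a maximal subgroup of a finite classical
group~$X$ is either geometric or of type~$\mathcal{S}$, that is, the normalizer of
an absolutely irreducible quasisimple subgroup~$G$. The geometric ones are
described by Kleidman and Liebeck \cite{KL}. All maximal subgroups are known in
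degree at most~$12$ by Bray, Holt and Roney-Dougal \cite{BHRD}, and the theses
\cite{Schr,Rog} deal with degrees $13$ to~$17$. In general it is an open problem to
decide which representations of a given~$G$ lead to a maximal subgroup; see
Magaard's survey \cite{Kay}.

Hiss \cite{Hiss} considered the representations whose degree is smallest
\emph{among all characteristics}, and found that $N_X(G)$ is then almost always
maximal. His hypothesis restricts the characteristic severely. For a group of Lie
type it admits, with a few small exceptions, only the defining characteristic, and
for the alternating group of large degree~$m$ only the prime divisors of~$m$. Here
we remove this restriction. We fix an arbitrary prime~$p$ and take a
representation of smallest degree~$n$ \emph{in characteristic~$p$}.
Theorem~\ref{Main} says exactly when $N_X(G)$ is maximal if $n \geq 13$, so that,
together with \cite{BHRD}, all simple groups and all primes are covered. In two of
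the exceptional series the criterion is whether $N_X(G)$ induces a graph
automorphism. We convert this into a condition on~$p$ only in part; see
Remark~\ref{Graph}.

Our reduction to quasisimple overgroups, and the use of double transitivity for
alternating overgroups, follow \cite{Hiss}. The containments that we meet are not
claimed to be new. Irreducible embeddings between groups of Lie type in cross
characteristic were studied by Seitz \cite{Seitz} for fields with more than three
elements, irreducible restrictions from symmetric and alternating groups in
\cite{BK,KMT}, and simple subgroups of exceptional groups in \cite{LS}. What we
add is that the list of containments is complete for the smallest degree, over all
fields, and the decision which of them prevent maximality. The classification of
the finite simple groups is used throughout.

\section{Minimal projective degrees}

Simple groups are finite and non-abelian. If~$p$ is a prime or~$0$, then $R_p(S)$
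denotes the least degree of a non-trivial projective representation of the simple
group~$S$ in characteristic~$p$. Thus $R_p(S) \leq R_0(S)$. We write $\Lie(r)$ for
the class of simple groups of Lie type in characteristic~$r$, with the Tits group
in $\Lie(2)$.

\begin{lem}\label{Monotone}
Let $H$ be a quasisimple subgroup of a finite group~$M$, and put $S := H/Z(H)$.
Then $M$ has a non-abelian composition factor~$T$ with $R_p(S) \leq R_p(T)$ for
all~$p$. If equality holds for some~$p$, then~$S$ is isomorphic to a subgroup
of~$T$.
\end{lem}
\begin{prf}
Let~$T$ be the top factor of the smallest term of a composition series of~$M$ that
contains~$H$. The image $\bar{H}$ of~$H$ in~$T$ is quasisimple. Embed~$T$ into
$\mathrm{PGL}_n$ with $n = R_p(T)$. The preimage of~$\bar{H}$ in $\SL_n$ has a
quasisimple derived subgroup, whence $R_p(S) \leq n$. In case of equality this
subgroup is irreducible, so that its centre is scalar and $\bar{H} \cong S$.
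\end{prf}

Let~$E$ be the submodule of vectors with coordinate sum~$0$ in a permutation
module of degree~$m$ in characteristic~$p$, and let~$\mathbf{1}$ be the all-one
vector. The \emph{heart} is $E/(E \cap \langle \mathbf{1} \rangle)$. It carries the
standard bilinear form and has dimension $m - 1 - \varepsilon_p(m)$, where
$\varepsilon_p(m) = 1$ if $p \mid m$, and $\varepsilon_p(m) = 0$ otherwise. For
$m \geq 14$ the heart is the only non-trivial irreducible projective module
of~$A_m$ of degree $R_p(A_m)$; see \cite[Propositions~5.3.5--5.3.7]{KL}.

\begin{lem}\label{Heart}
Let $p = 2$ and $m \geq 5$. If $m \not\equiv 2 \pmod 4$, the heart carries an
$S_m$-invariant quadratic form polarizing to the standard form. If
$m \equiv 2 \pmod 4$, no perfect transitive group $H \leq S_m$ fixes such a
quadratic form, even over~$\Fb_2$.
\end{lem}
\begin{prf}
The form $Q(x) = \sum_{i<j} x_i x_j$ polarizes to the standard form on~$E$, and
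$Q(\mathbf{1}) = \binom{m}{2}$. This proves the first claim. If
$m \equiv 2 \pmod 4$ and~$H$ fixes such a form~$Q'$, then $\sqrt{Q + Q'}$ is a
non-zero invariant linear form on~$E$. The permutation module then has a quotient
of dimension~$2$ with trivial composition factors. The perfect group~$H$ acts
trivially on it, contrary to transitivity.
\end{prf}

For sporadic groups the numbers $R_p(S)$ are given in \cite{Jansen}.
Table~\ref{Degrees} lists $R_r(S)$ and $R_0(S)$ for the groups $S \in \Lie(r)$ with
$R_0(S) \geq 13$; see \cite[Table~5.4.C]{KL}, \cite{TZ} and \cite{Lue}. There are
five exceptions, in which $R_0(S)$ is smaller than the entry: for $\PSL_4(3)$,
$\Omega_7(3)$, $G_2(3)$, $F_4(2)$ and ${}^2F_4(2)'$ it equals $26$, $27$, $14$, $52$
and~$26$.

\begin{table}[ht]
\caption{Minimal degrees; $t$ is a power of~$r$}\label{Degrees}
\small
$\begin{array}{lll}
S & R_r(S) & R_0(S) \\ \hline
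\PSL_2(t),\ t \text{ even} & 2 & t-1 \\
\PSL_m(t),\ m \geq 3 & m & (t^m-t)/(t-1) \\
\PSU_m(t),\ m \geq 3 \text{ odd} & m & (t^m-t)/(t+1) \\
\PSU_m(t),\ m \geq 4 \text{ even} & m & (t^m-1)/(t+1) \\
\PSp_{2m}(t),\ m \geq 1,\ t \text{ odd} & 2m & (t^m-1)/2 \\
\Sp_{2m}(t),\ m \geq 2,\ t \text{ even} & 2m & (t^m-1)(t^m-t)/(2t+2) \\
\Omega_{2m+1}(t),\ m \geq 3,\ t \geq 5 \text{ odd} & 2m+1 & (t^{2m}-1)/(t^2-1) \\
\Omega_{2m+1}(3),\ m \geq 3 & 2m+1 & (3^m-1)(3^m-3)/8 \\
\PO^+_{2m}(t),\ m \geq 4,\ t \geq 4 & 2m & (t^m-1)(t^{m-1}+t)/(t^2-1) \\
\PO^+_{2m}(t),\ m \geq 4,\ t \leq 3 & 2m & (t^m-1)(t^{m-1}-1)/(t^2-1) \\
\PO^-_{2m}(t),\ m \geq 4 & 2m & (t^m+1)(t^{m-1}-t)/(t^2-1) \\
{}^2B_2(t) & 4 & (t-1)\sqrt{t/2} \\
{}^2G_2(t) & 7 & t^2-t+1 \\
G_2(t),\ t \equiv \pm 1 \ (\mathrm{mod}\ 3) & 7 - \delta_{r,2} & t^3 \pm 1 \\
G_2(t),\ r = 3 & 7 & t^4+t^2+1 \\
{}^3D_4(t) & 8 & t(t^4-t^2+1) \\
{}^2F_4(t)' & 26 & (t^2-1)(t^3+1)\sqrt{t/2} \\
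F_4(t),\ t \text{ odd} & 26 - \delta_{r,3} & t^8+t^4+1 \\
F_4(t),\ t \text{ even} & 26 & t(t^3-1)^2(t^4+1)/2 \\
E_6^{\pm}(t) & 27 & t(t^4+1)(t^6 \pm t^3+1) \\
E_7(t) & 56 & t(t^6+1)(t^{14}-1)/(t^4-1) \\
E_8(t) & 248 & t(t^{10}+1)(t^{24}-1)/(t^6-1)
\end{array}$
\end{table}

For such an~$S$ put $d_0 := R_r(S)$. If~$S$ is linear or unitary of degree
$m \geq 3$, put $\delta := 2m$ for $m \neq 4$ and $\delta := 6$ for $m = 4$. In all
other cases put $\delta := d_0$.

\begin{rem}\label{Estimates}
The following estimates are read off from Table~\ref{Degrees}.

(a) We have $R_0(S) \leq (t^{d_0}-t)/(t-1) < t^{d_0}$.

(b) If~$S$ is neither linear nor unitary, then $R_0(S) < t^{d_0-1}/2$.

(c) Suppose that~$S$ is not $\Sp_{2m}(t)$ with~$t$ even and $m \geq 2$. Then
$R_0(S) < t^{\delta/2}$ if $\delta \leq 5$, and $R_0(S) < 2t^{\delta-3}$ if
$\delta \geq 6$. If $\delta \geq 7$, then $R_0(S) < t^{\delta-3}$, unless~$S$ is
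orthogonal of degree~$\delta$, or $S = G_2(t)$ with $r = 3$.
\end{rem}

\begin{rem}\label{Lower}
We use the following lower bounds from \cite{LaS,SZ}. Let $T \in \Lie(r)$ be a
classical group of degree~$d$ with field parameter~$s$, let $p \neq r$ and
$R_p(T) \geq 13$. If~$T$ is $\PSL_4(3)$, $\Omega_7(3)$, $\PSL_2(s)$, unitary or
symplectic, then $R_p(T) = R_0(T)$. Otherwise $R_p(T) \geq s^{d-1}$ if~$T$ is
linear, and $R_p(T) \geq s^{d-3}$ if~$T$ is orthogonal. Bounds for the exceptional
groups are given in Table~\ref{Exc}.
\end{rem}

\begin{lem}\label{Cross}
Let~$S \notin \Lie(r)$ be simple with $R_0(S) \geq 13$, and put $d := R_r(S)$. Then
either $d \geq 13$ and $R_0(S) \leq d^2/2$, or $(S,r,d,R_0(S))$ is one of
\begin{gather*}
(J_1,11,7,56),\quad ({}^2B_2(8),5,8,14),\quad (J_3,2,9,18),\\
(M_{23},2,11,22),\quad (M_{24},2,11,23),\quad (A_{14},2 \text{ or } 7,12,13).
\end{gather*}
\end{lem}
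\begin{prf}
For $d \leq 12$ consult \cite{HM}. Let $d \geq 13$. If~$S$ is alternating, then
$R_0(S) \leq d+1$. For sporadic groups use \cite{Jansen}, and for groups of Lie type
compare Table~\ref{Degrees} with the bounds of \cite{LaS}, which are listed in
\cite[Table~5.3.A]{KL}.
\end{prf}

The next lemma is a variant of \cite[Proposition~5.4.6]{KL} for reducible modules.
We write $W^{(s)}$ for the twist of a module~$W$ by $x \mapsto x^s$, and
$W \sim W'$ if~$W$ and~$W'$ have the same composition factors, counted with
multiplicities.

\begin{lem}\label{Twist}
Let~$S$ be as in Table~{\rm\ref{Degrees}}, with $t = r^g$. Let $s = r^f$ and
$k := g/\gcd(f,g)$. Let~$W$ be a non-trivial module of dimension~$d$ over~$\Fb_r$ for
a covering group of~$S$, such that $W^{(s)} \sim W$ or $W^{(s)} \sim W^*$.

{\rm (a)} We have $kd_0 \leq d$. If $W \sim W^*$, then $k\delta \leq d$.

{\rm (b)} If $S = \Sp_\delta(t)$ with~$t$ even, $\delta \geq 4$ and $k\delta = d$,
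then~$W$ has no non-degenerate invariant quadratic form.
\end{lem}
\begin{prf}
For the Tits group $k = 1$ and there is nothing to prove. Otherwise Steinberg's
tensor product theorem writes each composition factor of~$W$ uniquely as
$\bigotimes_{i=0}^{g-1} U_i^{(r^i)}$ with restricted irreducible modules~$U_i$ (of
the usual special kind for Suzuki and Ree groups). Let~$W_i$ be the direct sum of
the non-trivial modules~$U_i$, taken over all composition factors. A product of
integers greater than~$1$ is at least their sum, so $\sum_i \dim W_i \leq d$.
Twisting by~$s$ shifts the indices by~$f$ modulo~$g$, up to graph automorphisms.
Hence $\dim W_i$ is constant on the orbits of this shift, and these have
length~$k$. Some~$W_i$ is non-zero, and then $\dim W_i \geq d_0$. If $W \sim W^*$,
then~$W_i$ is self-dual. In type~$A_{m-1}$ with $m \geq 3$, it therefore contains
two distinct dual modules, or a non-trivial self-dual irreducible module. Either
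way $\dim W_i \geq \delta$, by \cite[Proposition~5.4.11]{KL}. This proves~(a).

In~(b) all these inequalities are equalities. So the composition factors of~$W$
are~$k$ pairwise non-isomorphic conjugates of the natural module under $\Aut(S)$.
They are self-dual, so a non-degenerate quadratic form on~$W$ would make~$W$ their
orthogonal sum. But~$S$ fixes no non-degenerate quadratic form on its natural
module.
\end{prf}

\section{Subgroups with the same minimal degree}

\begin{dfn}
Let~$p$ be a prime. A pair $(S,T)$ of simple groups is called \emph{$p$-tight}
if~$S$ is a proper subgroup of~$T$ and $R_p(S) = R_p(T) \geq 13$.
\end{dfn}

In this section we find the possibilities for the $p$-tight pairs with
$T \notin \Lie(p)$. We put $n := R_p(T)$, so that $n \leq R_0(S) \leq R_0(T)$.

\begin{lem}\label{TightLie}
Let $(S,T)$ be $p$-tight with $T \in \Lie(r)$ and $r \neq p$. Then $(S,T)$ is one of
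\begin{itemize}
\item[(i)] $(\PSp_{2a}(s^b), \PSp_{2ab}(s))$ with~$s$ odd, $a \geq 1$ and $b \geq 2$;
\item[(ii)] $(\Omega^+_{2a}(2), \Sp_{2a}(2))$ with $a \geq 5$;
\item[(iii)] $(G_2(s), \Omega_7(s))$ with $s = 3^a \geq 9$.
\end{itemize}
\end{lem}
\begin{prf}
Suppose first that~$T$ is exceptional, $\PSL_4(3)$ or $\Omega_7(3)$. All proper
subgroups of ${}^2B_2(8)$ are solvable, and $R_p(G_2(4)) \leq 12$, so~$T$ occurs in
Table~\ref{Exc}. Its second column is taken from \cite{LaS}. Let~$M$ be a maximal
subgroup of~$T$ containing~$S$. By Lemma~\ref{Monotone}, $M$ has a composition
factor~$T_1$ with $R_0(T_1) \geq n$.

\begin{table}[ht]
\caption{Exceptional groups and two small classical groups}\label{Exc}
\small
$\begin{array}{lll}
T & R_p(T) \geq & R_0(T_1) \leq \\ \hline
{}^2B_2(s),\ s \geq 32 & (s-1)\sqrt{s/2} & s \\
{}^2G_2(s),\ s \geq 27 & s(s-1) & s \\
G_2(s),\ s \geq 5 & s(s^2-1) & s^2+s+1 \\
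{}^3D_4(s) & s^3(s^2-1) & s^4+s^2+1 \\
{}^2F_4(s),\ s \geq 8 & s^5 & s^3 \\
G_2(3),\ {}^2F_4(2)',\ \PSL_4(3) & 14 & 12 \\
\Omega_7(3) & 27 & 26 \\
F_4(2) & 44 & 35 \\ \hline
F_4(s),\ s \geq 3 & s^6(s^2-1) & s^7 \\
E_6^{\pm}(s) & s^9(s^2-1) & s^{11}/2 \\
E_7(s) & s^{15}(s^2-1) & 2s^{11} \\
E_8(s) & s^{27}(s^2-1) & 2s^{17}
\end{array}$
\end{table}

In the upper part of the table all maximal subgroups are known; see
\cite[Chapter~8]{BHRD} and \cite{Malle,Atlas,NW}. In the lower part we have
$n^9 > |T|$. Now $|S| > R_0(S)^3$ for every simple group with $R_0(S) > 56$, by
Table~\ref{Degrees} and \cite{Atlas}. Thus $|M|^3 > |T|$, and by a theorem of Alavi
and Burness, $M$ is parabolic or listed in \cite[Table~2]{AB}. In both parts, these
lists and Table~\ref{Degrees} give the bound in the third column. (In the last four
rows the factors to watch are $B_4(s)$ or $C_4(s)$, $F_4(s)$, $E_6^\pm(s)$ and
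$E_7(s)$.) This bound is less than~$n$, a contradiction.

So~$T$ is one of the remaining classical groups, of degree~$d$ and with field
parameter $s = r^f$. A covering group of~$S$ acts non-trivially on the natural
module~$W$ of~$T$, which we extend to~$\Fb_r$.

Assume that $S \notin \Lie(r)$. As $R_r(S) \leq d$, Lemma~\ref{Cross} gives
$d \geq 7$. By Remark~\ref{Lower}, either $n \geq s^{d-3}$, or~$s$ is odd, $d$ is
even and $n = (s^{d/2}-1)/2$. Hence $n > 56$ if $r = 11$, $n \geq 32$ if $d \geq 8$,
and $n > d^2/2$ if $d \geq 13$. This contradicts Lemma~\ref{Cross}. Thus~$S$ occurs
in Table~\ref{Degrees}, and Lemma~\ref{Twist} applies to~$W$. In its notation,
either $t = s^k$ or $t \leq s^{k/2}$.

\smallskip\noindent
\emph{Case 1: $T = \PSp_d(s)$ with~$s$ odd and $d \geq 2$.} Here $n = R_0(T)$, so
$2R_0(S) + 1 = s^{d/2} \geq 27$. If~$S$ is not symplectic, then
$R_0(S) \equiv 0, \pm 1 \pmod r$ by Table~\ref{Degrees} and its five exceptions.
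Moreover, if $r = 3$ and $R_0(S) \equiv 1 \pmod 3$, then $R_0(S) \equiv 1 \pmod 9$.
So $2R_0(S)+1$ is not a power of~$r$ greater than~$3$. Therefore
$S = \PSp_{2a}(t)$, and $s^{d/2} = t^a \leq s^{ka} \leq s^{d/2}$. This gives~(i).

\smallskip
If $T = \PSL_2(s)$ with~$s$ even, Lemma~\ref{Twist} gives $S = \PSL_2(t)$ with
$t < s$, and then $R_0(S) < n$. In all remaining cases $n \geq s^{d/2}$. Since
$n < t^{d_0}$ and $kd_0 \leq d$, we must have $t = s^k$.

\smallskip\noindent
\emph{Case 2: $T$ is linear or unitary and $d \geq 3$.} We have
$$n \geq (s^d-s)/(s+1) \geq s^{d-1}/2.$$
If $k \geq 2$, Remark~\ref{Estimates}(a) gives
$R_0(S) \leq (s^d-s^2)/(s^2-1) < n$. So $t = s$, and by Remark~\ref{Estimates}(b),
$S$ is linear or unitary of degree $m \leq d$. Now $R_0(\PSL_m(s)) < s^m$,
$R_0(\PSU_m(s)) < s^{m-1}$ and $R_0(\PSL_2(s)) < s$. If~$T$ is linear, then
$n \geq s^{d-1}$, which forces $S = T$. If~$T$ is unitary, then $n \geq s^{d-2}$,
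which leaves only $S = \PSL_m(s)$ with $m \geq \max\{3,d-1\}$. But then
$W \sim W^{(s)} \sim W^*$, and $m + 2 \leq \delta \leq d$, a contradiction.

\smallskip\noindent
\emph{Case 3: $T$ is orthogonal with $d \geq 7$, or $T = \Sp_d(s)$ with~$s$ even and
$d \geq 4$.} Here $k\delta \leq d$ and $n \geq s^{d-3}$. If~$T$ is symplectic, then
$n = R_0(T)$, and either $n > s^{d-2}$, or $s = 2$ and $d \geq 8$.

Suppose that $S = \Sp_\delta(t)$ with~$t$ even and $\delta \geq 4$. If~$T$ is
symplectic, then $t^{\delta/2} \leq s^{d/2}$ and $t \geq s$, so that
$R_0(S) = R_0(T)$ implies $S = T$. If~$T$ is orthogonal, then
$s^{d-3} \leq R_0(S) < s^{k\delta-k}$, whence $k\delta \geq d-1$. As~$\delta$ and~$d$
are even, $k\delta = d$, contrary to Lemma~\ref{Twist}(b).

So Remark~\ref{Estimates}(c) applies. As $n \geq s^{d/2}$, we have $\delta \geq 6$,
and
$$s^{d-3} \leq n < 2t^{\delta-3} \leq s^{k\delta-3k+1}.$$
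Hence $k = 1$ and $\delta = d$. Also $n < 2s^{d-3}$, so $s = 2$ if~$T$ is
symplectic. In particular $\delta \geq 7$. By Remark~\ref{Estimates}(c), either
(iii) holds, or~$S$ is orthogonal of degree~$d$ over~$\F_s$. In the latter case~$T$
is not orthogonal, because the orders of $\PO^+_d(s)$ and $\PO^-_d(s)$ differ by a
factor less than~$5$. So $T = \Sp_d(2)$. Finally,
$R_0(\Omega^-_d(2)) = R_0(T) - 1$ and $R_0(\Omega^+_8(2)) = 8$, and we obtain~(ii).
\end{prf}

\begin{lem}\label{TightAlt}
Let $(S,T)$ be $p$-tight with~$T$ alternating. Then~$S$ fixes at most one point and
is doubly transitive on the remaining~$m$ points, and the heart of~$T$ restricts to
the heart of this action. Moreover one of the following holds.
\begin{itemize}
\item[(i)] $S = A_{n+1}$, $T = A_{n+2}$ and $p \mid n+2$.
\item[(ii)] $S = \PSL_d(s)$, $p \nmid s$ and $m = (s^d-1)/(s-1)$.
\item[(iii)] $S = M_m$ with $m \in \{23,24\}$, and~$p$ is odd.
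\end{itemize}
\end{lem}
\begin{prf}
Let $T = A_l$, and let~$m$ be the length of a non-trivial orbit of~$S$. Then
$l - 2 \leq n \leq m - 1 - \varepsilon_p(m)$. So either $m = l$, or $m = l-1$ and
$p \mid l$. This gives the statement on the hearts. Each non-trivial constituent of
the permutation character of degree~$m$ has degree at least $n \geq m-2$, so there
is only one, and the action is doubly transitive. In the list
\cite[Table~7.4]{Cameron}, the condition $R_p(S) \geq \max\{13, m-2\}$ leaves the
groups stated.
\end{prf}

\begin{lem}\label{TightSpor}
Let $(S,T)$ be $p$-tight with~$T$ sporadic. Then $p = 2$ and $(S,T)$ is one of
$$(\PSU_3(5),\HS),\quad (\McL,\Co_2),\quad (\McL,\Co_3),\quad (\Omega_7(3),\Fi_{22}),$$
or $p = 3$ and $(S,T)$ is one of $(M_{23},M_{24})$, $(M_{23},\Co_3)$, $(\HS,\Co_3)$.
\end{lem}
\begin{prf}
We use \cite{Jansen} and the lists of maximal subgroups in \cite{Atlas,Wilson,DLP}.
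The groups $M_{11}$, $M_{12}$, $M_{22}$, $J_2$ and $\mathrm{Suz}$ have
$R_0(T) \leq 12$. For any other~$T$, let~$\mu$ be the least value $R_p(T) \geq 13$
as~$p$ varies. By Lemma~\ref{Monotone}, some maximal subgroup of~$T$ containing~$S$
has a composition factor~$T_1$ with $R_p(T_1) \geq n$, and so $R_0(T_1) \geq \mu$.
No such factor exists for the following groups, where~$\mu$ is given in brackets:
$M_{23}$~(21), $J_1$~(20), $J_3$~(18), $J_4$~(112), $\McL$~(21), $\Co_1$~(24),
$\mathrm{He}$~(50), $\mathrm{Ru}$~(28), $\mathrm{HN}$~(132), $\Th$~(248),
$\mathrm{B}$~(4370), $\mathrm{M}$~(196882). For the other groups the candidates, and
the primes with $R_p(T) \leq R_0(T_1)$ and $R_p(T) \geq 13$, are as follows.
$$\begin{array}{llll}
T & p & R_p(T) & T_1 \text{ and } R_p(T_1) \\ \hline
M_{24} & 3 & 22 & M_{23}\ (22) \\
\HS & 2 & 20 & \PSU_3(5)\ (20) \\
\Co_2,\ \Co_3 & 2 & 22 & M_{23}\ (11),\ \HS\ (20),\ \McL\ (22) \\
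\Co_3 & 3 & 22 & M_{23}\ (22),\ \HS\ (22),\ \McL\ (21) \\
\Fi_{22} & 2 & 27 & \Omega_7(3)\ (27) \\
\mathrm{O'N} & 7 & 45 & \PSL_3(7)\ (3),\ J_1\ (31) \\
\mathrm{Ly} & 5 & 111 & G_2(5)\ (7) \\
\Fi_{23} & 3 & 253 & \PO_8^+(3)\ (8) \\
\Fi_{24}' & 3 & 781 & \Fi_{23}\ (253)
\end{array}$$
Thus $(T_1,T)$ is one of the pairs in the statement, and $R_p(S) = R_p(T_1)$. So~$S$
is isomorphic to a subgroup of~$T_1$. By the above and Lemma~\ref{TightLie}, $T_1$
is not the larger member of a $p$-tight pair. Hence $S \cong T_1$.
\end{prf}

\section{The main result}

\begin{hyp}\label{Hyp}
Let~$S$ be a simple group and~$p$ any prime, and assume that
$n := R_p(S) \geq 13$. Let $G \leq \GL_n(\Fb_p)$ be quasisimple with
$G/Z(G) \cong S$. Let~$\F_q$ be the smallest field over which~$G$ can be realized,
and let~$V$ be the corresponding $\F_qG$-module. If~$G$ fixes a non-degenerate
quadratic form on~$V$, put $X := \Omega(V)$. If not, but~$G$ fixes a non-degenerate
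symplectic or hermitian form, put $X := \Sp(V)$ or $X := \mathrm{SU}(V)$,
respectively. Otherwise put $X := \SL(V)$.
\end{hyp}

This is \cite[Hypothesis~3.1]{Hiss} without the requirement that~$p$ minimize
$R_p(S)$. The module~$V$ is absolutely irreducible. Hence a quasisimple
overgroup~$K$ of~$G$ in $\GL_n(\Fb_p)$ lies in~$X$ if and only if it has the same
field of definition as~$G$ and fixes the same kinds of forms.

If~$S$ is a classical group of characteristic~$p$, then~$V$ is its natural module
up to automorphisms \cite[Propositions~5.4.11, 5.4.13]{KL}, and $G = X$. In all
other cases $G \neq X$, and $N_X(G)$ is a proper subgroup of~$X$.

\begin{lem}\label{Reduction}
Assume Hypothesis~{\rm\ref{Hyp}} and $G \neq X$. Then $N_X(G)$ fails to be maximal
in~$X$ if and only if it normalizes a quasisimple group~$K$ with $G < K < X$.
\end{lem}
\begin{prf}
If such a~$K$ exists, then $N_X(G) < N_X(K) < X$. Conversely, let
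$N_X(G) < L < X$ with~$L$ maximal, and apply Aschbacher's theorem
\cite[Theorem~1.2.1]{KL}. As~$G$ is perfect and absolutely irreducible, $L$ is not
in $\mathcal{C}_1$ or~$\mathcal{C}_3$. By the choice of~$X$, it is not in
$\mathcal{C}_5$ or~$\mathcal{C}_8$. In the classes $\mathcal{C}_2$, $\mathcal{C}_4$
and~$\mathcal{C}_7$, the group~$G$ would act non-trivially on a set of at most~$n$
points, or projectively on a proper tensor factor. Both contradict $n = R_p(S)$.

Suppose that $L \in \mathcal{C}_6$. Then $n = r^k$ for a prime $r \neq p$, and~$G$
maps onto a quasisimple subgroup of $\Sp_{2k}(r)$. If~$r$ is odd,
Lemma~\ref{Monotone} gives $n \leq (r^k-1)/2$, which is false. Let $r = 2$. Then
$L/Z(X)$ embeds into the group of those automorphisms of a $2$-group of symplectic
type that centralize its centre. This group has a faithful complex projective
representation of degree~$2^k$. So $R_0(S) = 2^k \geq 16$ and $R_2(S) \leq 2k$. For
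$S \in \Lie(2)$, Table~\ref{Degrees} and its exceptions show that $R_0(S)$ is not a
power of~$2$. Otherwise Lemma~\ref{Cross} gives $k \geq 7$ and $2^k \leq 2k^2$, which
is absurd.

Thus $L \in \mathcal{S}$, so that $L = N_X(K)$ for a quasisimple group
$K \geq G$. As $L \neq N_X(G)$, we have $K \neq G$.
\end{prf}

\begin{lem}\label{Overgroups}
Assume Hypothesis~{\rm\ref{Hyp}}. Let~$K$ be quasisimple with $G < K < X$, and put
$T := K/Z(K)$. Then $(S,T)$ is $p$-tight. If $T \in \Lie(p)$, then one of the
following holds.
\begin{itemize}
\item[(i)] $p = 2$ and~$S$ is ${}^2F_4(q)'$, $\PSL_4(3)$, $\Omega_7(3)$ or $\Fi_{22}$.
\item[(ii)] $p$ is odd and $S = {}^3D_4(2)$, or $p = 3$ and $S = \Th$.
\item[(iii)] $p$ is odd and $(S,T) = (\PSU_3(8), E_7(q))$.
\end{itemize}
\end{lem}
\begin{prf}
Since $Z(G) = G \cap Z(K)$, we have $S < T$. Also
$n = R_p(S) \leq R_p(T) \leq n$. So the pair is $p$-tight, and
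Hypothesis~\ref{Hyp} holds for~$K$ with the same group~$X$. Let $T \in \Lie(p)$. As
$G, K \neq X$, neither~$S$ nor~$T$ is classical of characteristic~$p$. Hence
$n \in \{25,26,27,56,248\}$, and~$n$ determines the Dynkin type of~$T$.

If $S \in \Lie(p)$, then~$S$ has the same Dynkin type. The field parameters of~$S$
and~$T$ equal~$q$, except for ${}^2E_6(t)$, where $q = t^2$ and~$X$ is unitary. For
$E_6(t)$, the group~$X$ is linear. As in \cite[Lemma~3.2]{Hiss}, this leaves
$(S,T) = ({}^2F_4(q)', F_4(q))$.

If $S \notin \Lie(p)$, we use the tables of Liebeck and Seitz \cite{LS}, which list
all simple groups outside $\Lie(p)$ having a cover in an exceptional algebraic
group of characteristic~$p$. By \cite{HM}, those with $R_p(S) = R_p(T)$ are
${}^3D_4(2)$ ($p$ odd) and $\PSL_4(3)$ ($p = 2$) in~$F_4$; $\Omega_7(3)$ and
$\Fi_{22}$ ($p = 2$) in~$E_6$; $\PSU_3(8)$ ($p$ odd) in~$E_7$; and $\Th$ ($p = 3$)
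in~$E_8$.
\end{prf}

One of the pairs of Lemma~\ref{TightLie} needs some preparation. Let $G = G_2(s)$
with $s = 3^a \geq 9$, and let $p \neq 3$. Then $R_p(G) = s^4+s^2+1-\delta_{p,2}$,
and there is a unique irreducible module of this degree, also for $p = 0$; see
\cite[Section~3]{Ng}.

\begin{lem}\label{G2}
Assume Hypothesis~{\rm\ref{Hyp}} with $G = G_2(s)$, $s = 3^a \geq 9$ and $p \neq 3$.
Then there is a quasisimple group~$K$ with $G < K < X$ and
$K/Z(K) \cong \Omega_7(s)$, such that~$V$ is stable under $\Aut(K)$.
\end{lem}
\begin{prf}
The group $\mathrm{Spin}_7(s)$ has a unique irreducible character~$\chi$ of degree
$s^4+s^2+1$; see \cite{TZ}. It is therefore rational and stable under
automorphisms. Let~$K$ be the image of the corresponding representation. The
restriction of~$\chi$ to the natural subgroup~$G$ is irreducible, as
$\chi(1) = R_0(G)$. For $p \geq 5$, the reduction of~$\chi$ thus restricts to~$V$. It
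is self-dual and realizable over~$\F_p$, and we are done.

Let $p = 2$. By Fong's lemma, a non-trivial self-dual irreducible module has even
dimension. So the reduction of~$\chi$ has one trivial composition factor, and one
which extends~$V$ and is realizable over~$\F_2$. It remains to find a $K$-invariant
quadratic form on~$V$. We do so by the familiar method of reducing a lattice.

As $\chi(1)$ is odd, $\chi$ is afforded by a $\mathbb{Q}_2K$-module~$M$ with a
non-degenerate invariant symmetric form. Choose an invariant lattice~$L$ maximal
subject to lying in its dual~$L^\#$. Then $2L^\# \subseteq L$. Replacing~$L$
by~$L^\#$ and doubling the form if necessary, we may assume that~$V$ is a
composition factor of $L/2L^\#$. Then $|L^\#/L| \leq 2$. If $L = L^\#$, the vectors of
even norm form a sublattice~$L_0$ of index~$2$, as the rank is odd. The map
$x \mapsto (x,x)/2$ then induces the required form on $L_0/2L \cong V$.

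Suppose that $|L^\#/L| = 2$. Let $UH$ be a Borel subgroup of~$G$, with unipotent
radical~$U$ and torus~$H$, and put $e := |U|^{-1}\sum_{u \in U} u$. Then
$L = eL \perp (1-e)L$. As~$U$ is trivial on $L^\#/L$, the Gram determinant of~$eL$
has valuation~$1$. Now $\chi|_G$ is the semisimple character labelled by an
involution of the dual group. It occurs once in the principal series of a character
of~$H$ of order~$2$. Hence~$eM$ is the orthogonal sum of three lines~$M_i$, affording
the three characters of~$H$ of order~$2$.

Let~$w$ run through representatives of the Weyl group. The operators $ewe$ and
their adjoints $ew^{-1}e$ are units of $e\Z_2Ge$, because~$s$ is odd. So they are
automorphisms of~$eL$, and they permute the~$M_i$ transitively. Therefore the
generators~$v_i$ of $M_i \cap L$ have norms of the same valuation~$j$. Put
$L_1 := \bigoplus_i \Z_2 v_i$. Twice the projection of~$eM$ onto~$M_i$ has the form
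$1+h$ with $h \in H$, so $2eL \subseteq L_1$. Thus $eL/L_1$ is a binary code of
length~$3$ without words of weight~$1$, of dimension $c \leq 2$, say. From
$3j - 2c = 1$ we get $j = c = 1$. By transitivity, $(v_1+v_2+v_3)/2 \in L$. The norm
of this vector has valuation~$-1$, a contradiction.
\end{prf}

By a \emph{graph automorphism} of $\PSL_d(s)$, $d \geq 3$, we mean an automorphism
outside $\PGaL_d(s)$. For $G_2(3^a)$ we mean one that is not a product of an inner
and a field automorphism.

\begin{thm}\label{Main}
Assume Hypothesis~{\rm\ref{Hyp}} and $G \neq X$. Then $N_X(G)$ is a maximal subgroup
of~$X$ if and only if none of the following holds.

{\rm (a)} $G = A_{n+1}$ and $p \mid n+2$, and $4 \mid n+2$ if $p = 2$.

{\rm (b)} $G = \PSL_d(s)$ with $p \nmid s$, and~$V$ is the heart of the permutation
module on the points of the projective space. Moreover $d = 2$, or $N_X(G)$ induces
no graph automorphism of~$G$.

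{\rm (c)} $S = \PSp_{2a}(r^g)$ with $a \geq 1$ and an odd prime $r \neq p$. Moreover
$g \geq 3$, or $g = 2$ and both~$-1$ and~$p$ are squares modulo~$r$.

{\rm (d)} $G = \Omega^+_{2a}(2)$ with $a \geq 5$ and~$p$ odd, and~$V$ extends to
$\Sp_{2a}(2)$.

{\rm (e)} $G = G_2(3^a)$ with $a \geq 2$ and $p \neq 3$, and $N_X(G)$ induces no
graph automorphism of~$G$.

{\rm (f)} $G = {}^2F_4(q)'$ and $p = 2$.

{\rm (g)} $G$ and~$p$ are as in the following table, where $G < K < X$.
$$\begin{array}{llll}
G & p & n & K \\ \hline
M_{23} & \text{odd} & 22 - \delta_{p,23} & A_{23} \\
M_{24} & \text{odd} & 23 - \delta_{p,3} & A_{24} \\
\HS & 3 & 22 & \Co_3 \\
\McL & 2 & 22 & \Co_2 \\
{}^3D_4(2) & \text{odd} & 26 - \delta_{p,3} & F_4(p) \\
\PSL_4(3) & 2 & 26 & F_4(2) \\
3.\Omega_7(3) & 2 & 27 & 3.{}^2E_6(2) \\
3.\Fi_{22} & 2 & 27 & 3.{}^2E_6(2) \\
\Th & 3 & 248 & E_8(3)
\end{array}$$
\end{thm}
\begin{prf}
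By Lemma~\ref{Reduction} we must decide whether $N_X(G)$ normalizes a quasisimple
group~$K$ with $G < K < X$. The possibilities for~$S$, $p$ and $T := K/Z(K)$ are
given by Lemmas \ref{TightLie}--\ref{TightSpor} and~\ref{Overgroups}, and we treat
them in turn. By Schur's lemma, $N_X(G)$ normalizes~$K$ as soon as every
automorphism of~$G$ induced by $N_X(G)$ is induced by some element of
$\GL_n(\Fb_p)$ normalizing~$K$.

\smallskip\noindent
\emph{Alternating groups.} Here $G = A_{n+1}$, $p \mid n+2$, and the only candidate
is $K = A_{n+2}$. It lies in~$X$ if~$p$ is odd. For $p = 2$ it lies in~$X$ if and
only if $4 \mid n+2$, by Lemma~\ref{Heart}. As $\Aut(G) = S_{n+1}$ normalizes~$K$, we
obtain~(a).

\smallskip\noindent
\emph{Linear groups in alternating groups.} Here $G = \PSL_d(s)$, the module~$V$ is
the heart on $m = (s^d-1)/(s-1)$ points, and~$K$ is $A_m$ or~$A_{m+1}$. The
normalizer of~$G$ in $\Aut(K)$ induces exactly $\PGaL_d(s)$ on~$G$. So the condition
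in~(b) is necessary. It is sufficient, because $A_m \leq X$; for $p = 2$ this
follows from Lemma~\ref{Heart}, as~$G$ is perfect and transitive.

\smallskip\noindent
\emph{Symplectic groups.} Let $S = \PSp_{2a}(t)$ with $t = r^g$ odd and $r \neq p$.
The only candidates are $T = \PSp_{2ab}(s)$ with $t = s^b$ and $b > 1$. We recall
the following from \cite{GMST}, and from \cite{Bur} for $a = 1$. The modules of
degree $n = (t^a-1)/2$ are the two Weil modules~$V_\psi$, indexed by the non-trivial
additive characters~$\psi$ of~$\F_t$ up to scaling by squares. They are
interchanged by a diagonal automorphism, $V_\psi^* \cong V_{\psi^{-1}}$ and
$V_\psi^{(p)} \cong V_{\psi^p}$. The Weil modules of $\Sp_{2ab}(s)$ restrict to Weil
modules of its natural subgroup $\Sp_{2a}(t)$.

Thus~$V$ is self-dual if and only if~$-1$ is a square in~$\F_t$. Also $q = p$ if~$p$
is a square in~$\F_t$, and $q = p^2$ otherwise, and~$X$ is unitary exactly when both
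are non-squares. If $p = 2$ and~$V$ is self-dual, there is no invariant quadratic
form. Indeed, the heart of $\PSL_2(t^a)$ on $t^a+1 \equiv 2 \pmod 4$ points has the
two Weil modules as its composition factors. They are self-dual and non-isomorphic,
so the heart is their orthogonal sum. A quadratic form on one of them would give
one on the other and, after scaling, contradict Lemma~\ref{Heart}.

The same applies to~$K$. Hence $K \leq X$ if and only if each of~$-1$ and~$p$ has
the same quadratic character in~$\F_s$ as in~$\F_t$. This holds if~$b$ is odd, and
also if $b = 2$ and $4 \mid g$. So a suitable~$b$ exists if $g \geq 3$. If $g = 2$,
we need both~$-1$ and~$p$ to be squares modulo~$r$. Finally, the stabilizer of~$V$
in $\Aut(S)$ is generated by inner and field automorphisms. These are induced by
elements of $\Sp_{2ag}(r)$ which normalize the natural subgroup $\Sp_{2ab}(s)$. We
obtain~(c).

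\smallskip\noindent
\emph{The groups $\Omega^+_{2a}(2)$.} The only candidate is $K = \Sp_{2a}(2)$, and
$V$ has to extend to~$K$. Suppose that it does. The irreducible module of~$K$ of
degree $R_p(K)$ is unique \cite{GT04}, hence self-dual and realizable over~$\F_p$.
As~$p$ is odd, $K \leq X$. Since $\Aut(G) = \mathrm{O}^+_{2a}(2) \leq K$, we
obtain~(d).

\smallskip\noindent
\emph{The groups $G_2(3^a)$.} The only candidate is $T = \Omega_7(3^a)$. Every
automorphism of~$T$ carries its natural module to a Frobenius twist, whereas a
graph automorphism of~$G$ does not do so with a $7$-dimensional irreducible
$G$-module. So the condition in~(e) is necessary. The field automorphisms of~$G$
extend to the group~$K$ of Lemma~\ref{G2} and stabilize~$V$, so the condition is
sufficient.

\smallskip\noindent
\emph{The groups in {\rm (f)} and {\rm (g)}.} In~(f) we take $K = F_4(q)$. In all
these cases~$V$ is unique up to $\Aut(G)$; see \cite{HM,MAtl} and
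\cite[Section~5.4]{KL}. The containments $G < K$ are recorded in
\cite{Atlas,LS,CrF4}, and~$V$ is the restriction of a $K$-module of degree~$n$. For
$3.\Omega_7(3)$ and $3.\Fi_{22}$ we have $q = 4$, and~$K$ fixes a hermitian form. In
the other cases~$K$ fixes a quadratic form over~$\F_q$. (For $\Co_2$, the module is
$u^\perp/\langle u \rangle$ with~$u$ a singular vector of the Leech lattice
modulo~$2$.) So $K \leq X$, and it suffices to show that $N_X(G) \leq KZ(X)$.

The groups $M_{23}$, $M_{24}$ and $\Th$ have no outer automorphisms. For
$3.\Omega_7(3)$, $3.\Fi_{22}$ and ${}^2F_4(q)$ with $q > 2$, no outer automorphism
stabilizes~$V$. For ${}^2F_4(2)'$ and ${}^3D_4(2)$ we have $\Aut(G) \leq K$, in the
second case by \cite{CrF4}. The group $\PSL_4(3)$ has two modules of degree~$26$,
interchanged by a diagonal automorphism \cite{MAtl}. So the stabilizer of~$V$ in
$\Aut(G)$ is the subgroup $\PSL_4(3).2$ of $F_4(2)$. For $\HS$ and $\McL$, the
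module~$V$ is the reduction of a rational representation of degree~$22$. This
extends to~$G.2$, with determinant~$-1$ outside~$G$; see \cite{Atlas}. Hence the
isometries of~$V$ inducing an outer automorphism have determinant~$-1$ if $p = 3$,
and Dickson invariant~$1$ if $p = 2$. They do not lie in~$X$.

\smallskip\noindent
\emph{The groups $\PSU_3(5)$ and $\PSU_3(8)$.} Two candidates remain:
$(\PSU_3(5),\HS)$ with $p = 2$, and $(\PSU_3(8),E_7(q))$ with~$p$ odd. We show that
$N_X(G)$ does not normalize~$K$. In both cases~$V$ is the only module of its degree
\cite{MAtl}, so $q = p$ and~$V$ is self-dual. Every automorphism of~$G$ is therefore
induced by a similarity of~$V$, and its fourth power by an element of~$X$. Thus
$N_X(G)/GZ(X)$ has order divisible by~$3$ in the first case, and by~$9$ in the
second. In the first case we are done, as~$27$ does not divide $|\Aut(\HS)|$.

In the second case $|\Out(T)| = 2$, so~$T$ would contain a subgroup $S.3^2$. Let~$M$
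be a maximal subgroup of~$T$ containing it. By Lemma~\ref{Monotone}, $M$ has a
composition factor~$T_1$ with $R_p(T_1) \geq 56$. By Craven's theorem
\cite[Theorem~1.1]{CrE7}, $M$ arises from a subgroup of positive dimension, or has
socle $\PSU_3(8)$, $\PSU_3(3)$, $M_{12}$, $\HS$, $\mathrm{Ru}$ or $\PSL_2(t)$ with
$t \leq 37$. Only the socle $\PSU_3(8)$ meets our condition. But then~$M$ is
$\PSU_3(8).3$ or $\PSU_3(8).6$ by \cite[Table~1.1]{CrE7}, a contradiction.
\end{prf}

\begin{rem}
The modules in~(b) and~(d) do have the smallest degree. For $d \geq 3$ and
$G \neq \PSL_4(3)$, the heart has degree $R_p(G)$ for all $p \nmid s$, provided that
$R_p(G) \geq 13$; see \cite{GT99}. For $d = 2$ and $n \geq 13$ this happens exactly
when~$s$ is even and $p \mid s+1$. For $a \geq 5$ and~$p$ odd,
$R_p(\Omega^+_{2a}(2)) = (2^a-1)(2^{a-1}-1)/3 = R_p(\Sp_{2a}(2))$ by \cite{Hof}.
\end{rem}

\begin{rem}\label{Graph}
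The conditions on graph automorphisms amount to computing determinants and spinor
norms, or Dickson invariants. We have no closed formula in general, but the
following can be said.

In~(b), let $d \geq 3$, let~$p$ be odd, and put $m := (s^d-1)/(s-1)$. The graph
automorphisms are induced by the matrices $cA\pi$, where~$c$ is a scalar, $A$ is the
symmetric incidence matrix of a polarity, and $\pi \in \PGaL_d(s)$. On~$V$ we have
$A^2 = s^{d-2}$. So $N_X(G)$ is not maximal if $s^{d-2}$ is a non-square modulo~$p$.
On the other hand, let~$d$ be even, $s$ odd, and~$2m$ a non-square modulo~$p$.
Then~$n$ is odd, a Singer cycle~$\pi$ is an odd permutation, and~$-\pi$ has
determinant~$1$ and spinor norm~$2m$. Thus
$\mathrm{O}(V) = X\langle -1,\pi \rangle$, and $N_X(G)$ is maximal.

In~(e), let $p \geq 5$, and let~$M$ be the rational module of odd degree~$n$. A
generator of $\Out(G)$ is induced by an element of $\mathrm{SO}(M)$, whose spinor
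norm is represented by a square-free positive integer~$D$. For each prime
$\ell \geq 5$, the module~$M$ is irreducible modulo~$\ell$. So it has an
$\Aut(G)$-invariant $\Z_\ell$-lattice which is unimodular after scaling, and
$\ell \nmid D$. Hence $D \mid 6$, and $N_X(G)$ is maximal if and only if~$D$ is a
square modulo~$p$. This is so whenever $p \equiv \pm 1 \pmod{24}$. We have not
determined~$D$.
\end{rem}

\begin{rem}
If~$p$ minimizes $R_p(S)$, only case~(f) and the last two rows of~(g) can occur,
and we recover the part $n \geq 13$ of the main theorem of \cite{Hiss}. For
$n \leq 12$ the maximal subgroups of~$X$ are listed in \cite[Chapter~8]{BHRD}. In
that range one case has to be added to the exceptions in the arXiv version of
\cite{Hiss}. The smallest degree of~$J_1$ over all characteristics is
$R_{11}(J_1) = 7$, and $J_1 < G_2(11) < \Omega_7(11)$. As $\Out(J_1) = 1$, the
normalizer of~$J_1$ in $\Omega_7(11)$ is~$J_1$, and this is not maximal.
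\end{rem}

\end{document}
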